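\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,fullpage,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremalph}{Theorem}
\renewcommand{\thetheoremalph}{\Alph{theoremalph}}
\newtheorem{corollaryalph}[theoremalph]{Corollary}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\Tco}{\TT_{co}}
\newcommand{\Tdeg}{\TT_{deg}}
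\newcommand{\cl}[1]{\overline{#1}}
\newcommand{\PPXb}{Pseudo-Property~$\mathbf{\overline{X}}$}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\supp}{supp}

\title[Polish topologies on the continuous self-maps of a manifold]{The semigroup of continuous self-maps of a connected manifold has a unique Polish topology if and only if the manifold is compact}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The continuous self-maps of a connected manifold form a semigroup under composition, and the compact-open topology makes this semigroup Polish. We prove that it carries no other Polish semigroup topology precisely when the manifold is compact. Uniqueness also holds for all compact polyhedra, and for their clones of continuous operations. For non-compact manifolds such as $\R^n$, we use the mapping degree to construct a strictly finer Polish semigroup topology.
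\end{abstract}
\maketitle

\section{Introduction}

\subsection{The result}

Let $M$ be a manifold. Throughout, manifolds are topological, Hausdorff, second countable and nonempty, and they may have a boundary. The set $C(M)$ of all continuous maps $M\to M$ is a monoid under composition. It also carries the \emph{compact-open topology} $\Tco$, that of uniform convergence on compact sets. This topology is \emph{Polish} (separable and completely metrisable), and it is a \emph{semigroup topology}, which means that composition is jointly continuous.

Kallman~\cite{Kal86} proved in 1986 that the group of units $\Homeo(M)$ admits only one Polish group topology, whether or not $M$ is compact. We consider the corresponding problem for the whole monoid.

\begin{question}
For which connected manifolds $M$ is $\Tco$ the only Polish semigroup topology on $C(M)$?
\end{question}

We know of no previous answer for any manifold of positive dimension, even for $[0,1]$. We settle all cases, and the outcome differs from Kallman's theorem.

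\begin{theoremalph}\label{thm:A}
Let $M$ be a connected manifold. Then the compact-open topology is the coarsest Polish semigroup topology on $C(M)$. It is the only one if and only if $M$ is compact.
\end{theoremalph}

Thus uniqueness holds for $[0,1]^n$ and $S^n$, and it fails for $\R^n$, for every $n\geq 1$. The positive half is true in greater generality. Call a separable metrisable space \emph{locally triangulable} if each of its points has a neighbourhood homeomorphic to a compact polyhedron. All manifolds, triangulable or not, and all compact polyhedra are examples.

\begin{theoremalph}\label{thm:B}
If $X$ is compact and locally triangulable, then the compact-open topology is the unique Polish semigroup topology on $C(X)$.
\end{theoremalph}

The proof extends to operations of higher arity. A \emph{Polish clone topology} on the continuous operations of $X$ is a choice of a Polish topology on each set $C(X^k,X)$, $k\geq 1$, such that all composition maps $(f,g_1,\dots,g_k)\mapsto f(g_1,\dots,g_k)$ are continuous.

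\begin{corollaryalph}\label{cor:C}
If $X$ is compact and locally triangulable, then the compact-open topologies form the unique Polish clone topology on the continuous operations of $X$.
\end{corollaryalph}

\subsection{Context}

For homeomorphism groups, Kallman's theorem has been strengthened to \emph{automatic continuity}: every homomorphism from $\Homeo(M)$ to a separable topological group is continuous. This is due to Rosendal and Solecki~\cite{RS07} for the line and the circle, to Rosendal~\cite{Ros08} for compact surfaces, and to Mann~\cite{Man16} for compact manifolds.

Much less is known about the monoids $C(X)$. An early study of the compact-open topology on these semigroups is that of Subbiah~\cite{Sub86}. Mesyan, Mitchell and P\'eresse~\cite{MMP18} proved that $C(\N)=\N^\N$ has a unique Polish semigroup topology. The work closest to ours is by Elliott, Jonu\v{s}as, Mesyan, Mitchell, Morayne and P\'eresse~\cite{EJMMMP}, who obtained uniqueness for the Cantor set and for the Hilbert cube. They also treated the clone of the Cantor set. These are still the only spaces in the recent table of known results compiled by Bardyla and Elliott~\cite{BE26}.

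The subject has meanwhile developed mainly around endomorphism monoids of countable structures; see~\cite{EJMPP,BE26} and the survey~\cite{MP25}. Our method comes from there, namely from the theorem of Pinsker and Schindler~\cite{PS23} that $\End(\Q,\leq)$ has a unique Polish semigroup topology.

\subsection{Known technique}

To show that a Polish semigroup topology $\TT$ equals the standard one, two inclusions are required. In our setting, $\Tco\subseteq\TT$ follows by adapting known arguments with constant maps (Theorem~\ref{thm:coarsest}). The difficulty lies in $\TT\subseteq\Tco$.

The usual tool for this inclusion is \emph{Property~\textbf{X}} from~\cite{EJMMMP}. One writes all maps near a given $s$ as $gaf$, with $f,g$ fixed and with $a$ ranging over a small set of units, and thereby lifts continuity from the group to the monoid. Pinsker and Schindler generalised this to \emph{\PPXb}, which allows longer products and a left-invertible factor in front of $s$ that is cancelled afterwards. Another variant is \emph{Property~$\mathbb{XX}$} from~\cite{BE26}. On a closed connected manifold of positive dimension, none of these applies, because $C(M)$ has a discontinuous Borel homomorphism to $\{0,1\}$ that is constant on $\Homeo(M)$ (Proposition~\ref{prop:no-ac}).

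An obstruction of this kind is also present in $\End(\Q,\leq)$. The key idea of~\cite[Section~5.3]{PS23} overcomes it. Completeness of the unknown topology and Baire's theorem force a class of well-behaved maps, there the surjections, to be dense. Regularity then allows one to pass to closures, where the obstruction is no longer visible.

\subsection{The proof}

We combine this density argument with cancellation on the left. Let $X$ be compact, and let $r$ collapse finitely many small disjoint cones in $X$ to their apices. The map $r$ is not left-invertible. However, Baire's theorem shows that $r$ is a limit of small homeomorphisms \emph{in the unknown topology $\TT$}. By regularity, this suffices to cancel $r$ approximately: if $rf=rg$, then $f$ and $g$ are $\TT$-close.

Any two uniformly close maps can be linked by a chain of such equations. Since $X$ has finite dimension, the length of the chain is bounded independently of the size of the cones. This gives $\TT\subseteq\Tco$. Unlike in~\cite{PS23}, Baire's theorem is applied not to the whole monoid but to closed copies of the monoid of increasing surjections of $[0,1]$.

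On a non-compact manifold, homeomorphisms can converge to a map that is not surjective, because a preimage can escape to infinity. We construct a topology that forbids this escape. It is inspired by the topologies from~\cite{EJMMMP} on the injections of $\N$, which record the points missing from the image. For maps that need not be injective, we record instead the failure of a local sheet to extend to a bounded region of odd degree. The product formula for the degree makes this information compatible with composition.

Section~\ref{sec:prelim} collects preliminaries. Section~\ref{sec:strategy} states the main technical results and derives Theorems~\ref{thm:A} and~\ref{thm:B} and Corollary~\ref{cor:C} from them. They are proved in Section~\ref{sec:compact} for the compact case and in Section~\ref{sec:noncompact} for the non-compact case.

\subsection{Related notions}

For closed connected manifolds of positive dimension, our results give uniqueness of the Polish topology without automatic continuity, just as for $\End(\Q,\leq)$. The hypotheses of Theorem~\ref{thm:B} are hard to weaken. The theorem becomes false if ``Polish'' is replaced by ``separable metrisable'', if $X$ is merely a compact absolute retract, or if continuous maps are replaced by smooth ones (Proposition~\ref{prop:no-ac} and Remark~\ref{rem:sharp}). We do not determine how many Polish semigroup topologies exist in the non-compact case.

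\section{Preliminaries and known facts}\label{sec:prelim}

\subsection{Spaces and functions}

Maps are composed from right to left, and $c_x$ denotes the constant map with value $x$. We write $A\Subset B$ if $\cl{A}$ is a compact subset of $B$. The letter $d$ denotes a compatible metric and, on compact spaces, the associated uniform metric on maps.

Let $X$ be locally triangulable. Then $X$ is locally compact and locally path connected. A sequence $f_n$ converges to $f$ in $\Tco$ if and only if $f_n(x_n)\to f(x)$ whenever $x_n\to x$. If $X$ is not discrete, then it has an open subset homeomorphic to $\R^k$ for some $k\geq1$, found inside a maximal simplex of a polyhedral neighbourhood of a non-isolated point.

If $X$ is also compact, then $(\Homeo(X),\Tco)$ is a Polish group. Moreover, $X$ is an absolute neighbourhood retract, since it is one locally, and this has the following consequence; see~\cite[Chapters~III and~IV]{Hu65}.

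\begin{lemma}\label{lem:anr}
Let $X$ be compact and locally triangulable, and let $\eta>0$. There is $\varepsilon>0$ such that any continuous maps $f,g\colon Y\to X$ with $d(f,g)<\varepsilon$ are joined by a homotopy $H\colon Y\times[0,1]\to X$ whose tracks $H(\{y\}\times[0,1])$ have diameter less than $\eta$.
\end{lemma}

\subsection{Automatic continuity}

The results of this subsection explain why a new argument is needed. They are not used in the proofs of the theorems. We regard $\{0,1\}$ as a discrete monoid under multiplication.

\begin{proposition}\label{prop:no-ac}
Let $M$ be a compact connected manifold without boundary and of positive dimension. The indicator function $\chi\colon C(M)\to\{0,1\}$ of $\Homeo(M)$ is a Borel homomorphism that is not $\Tco$-continuous.
\end{proposition}
\begin{proof}
If $fg$ is a homeomorphism, then $g$ is injective. By invariance of domain, its compact image is open. Hence $g$ is a homeomorphism, and so is $f$. Thus $\chi$ is a homomorphism. It is Borel because $\Homeo(M)$ is a $G_\delta$ set, and discontinuous because maps that collapse a tiny ball approximate the identity.
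\end{proof}

\PPXb{} with respect to $\Homeo(M)$ would force $\chi$ to be continuous~\cite[Proposition~3.3]{PS23}, and so would Property~$\mathbb{XX}$~\cite[Section~2]{BE26}. Furthermore, $\Tco$ and the two fibres of $\chi$ generate a separable metrisable semigroup topology strictly finer than $\Tco$.

\begin{remark}\label{rem:sharp}
Suppose that a homomorphism from a Polish semigroup to $\{0,1\}$ has a fibre that is closed but not open. Declaring this fibre open gives a strictly finer semigroup topology, which is Polish by~\cite[Lemma~13.2]{Kec95}; compare the use of prime ideals in~\cite{BE26}. Here are two instances.
\begin{enumerate}[label=(\roman*)]
\item Let $M$ be as in Proposition~\ref{prop:no-ac} and smooth. In the monoid of smooth self-maps with the $C^\infty$ topology, the diffeomorphisms form a set that is open but not closed. Its indicator function is a homomorphism.
\item There are dendrites $D$ with more than one point whose only self-embedding is the identity; see~\cite{CC96}. These are compact absolute retracts. The indicator function of $\{\id\}$ is a homomorphism on $C(D)$, and $\id$ is not isolated.
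\end{enumerate}
\end{remark}

\subsection{Coarsest topology}

The next result adapts the use of constant maps and Borel structures in~\cite[Section~6]{EJMMMP}. Its first part rests on the classical argument of Banach and Pettis.

\begin{theorem}\label{thm:coarsest}
Let $X$ be locally triangulable and not discrete, and let $\TT$ be a Polish semigroup topology on $C(X)$.
\begin{enumerate}[label=(\roman*)]
\item Every monoid homomorphism $\varphi$ from a Polish group $G$ to $C(X)$ that is continuous for $\Tco$ is continuous for $\TT$.
\item $\Tco\subseteq\TT$.
\end{enumerate}
\end{theorem}
\begin{proof}
Fix an embedding $\alpha\colon[0,1]\to X$. For a nonempty closed set $F\subseteq X$, define $u\in C(X)$ by $u(z):=\alpha(\min(1,d(z,F)))$. Then
\[
f(x)\in F\iff ufc_x=c_{\alpha(0)},
\]
and the right hand side is a $\TT$-closed condition on $f$. Hence each evaluation $f\mapsto f(x)$ is $\TT$-continuous.

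\textbf{(i).} It follows that the sets $\{f:f(K)\subseteq F\}$, for $K$ compact and $F$ closed, are $\TT$-closed. Every subbasic open set of $\Tco$ is a countable union of such sets. As $\Tco$ is second countable, the identity map $(C(X),\TT)\to(C(X),\Tco)$ is Borel. By the Lusin--Souslin theorem~\cite[Corollary~15.2]{Kec95}, so is its inverse.

Thus $\varphi$ is Borel for $\TT$, and its restriction to some comeagre set $Z\subseteq G$ is $\TT$-continuous~\cite[Theorem~8.38]{Kec95}. Given $g_n\to g$ in $G$, choose $a\in G$ such that $ag$ and all $ag_n$ lie in $Z$. Then
\[
\varphi(g_n)=\varphi(a^{-1})\varphi(ag_n)\to\varphi(a^{-1})\varphi(ag)=\varphi(g)\quad\text{in }\TT.
\]

\textbf{(ii).} We first show that $x_n\to x$ implies $c_{x_n}\to c_x$ in $\TT$. It suffices to do so along a subsequence of any given subsequence. By local path connectedness, we may therefore assume that there is a path $\gamma\colon[0,1]\to X$ with $\gamma(0)=x$ and $\gamma(2^{-n})=x_n$.

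Identify an open subset of $X$ with $\R^k$, $k\geq1$, and let $e$ be a unit vector. Choose a compactly supported flow $(h_t)_{t\in\R}$ on $\R^k$ with $h_t(0)=te$ for $t\in[0,1]$, and extend it by the identity to $X$. By Tietze's theorem there is a continuous $p\colon X\to[0,1]$ with $p(te)=t$ for $t\in[0,1]$. Then $c_{\gamma(t)}=(\gamma p)h_tc_0$, and this depends $\TT$-continuously on $t$ by~(i). Hence $c_{x_n}\to c_x$.

Now let $f_n\to f$ in $\TT$ and $x_n\to x$. Then $f_nc_{x_n}\to fc_x$ in $\TT$. Evaluating at any point gives $f_n(x_n)\to f(x)$, so $f_n\to f$ in $\Tco$.
\end{proof}

\subsection{Degree modulo 2}\label{subsec:degree}

Let $N$ be a manifold without boundary of dimension $k\geq1$. Homology has coefficients in $\Z/2$, so orientations play no role. For a closed set $F\subseteq N$, restriction to the groups $H_k(N,N\setminus\{z\})=\Z/2$ identifies $H_k(N,N\setminus F)$ with the group of locally constant functions $F\to\Z/2$ of compact support~\cite[VIII.3]{Dol80}.

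Let $\Omega\Subset N$ be open, let $f\in C(N)$, and let $y\notin f(\partial\Omega)$. Then $K:=\Omega\cap f^{-1}\{y\}$ is compact. The \emph{degree} $\deg(f,\Omega,y)\in\Z/2$ is the image of the constant function $1_K$ under
\[
f_*\colon H_k(\Omega,\Omega\setminus K)\to H_k(N,N\setminus\{y\}).
\]
We use the following standard properties; see~\cite[VIII.4]{Dol80}, whose arguments apply unchanged modulo~2.
\begin{enumerate}[label=(D\arabic*)]
\item\label{D1} If $\deg(f,\Omega,y)=1$, then $y\in f(\Omega)$. The converse holds if $f$ is injective on $\Omega$.
\item\label{D2} If pairwise disjoint open sets $\Omega_1,\dots,\Omega_s\subseteq\Omega$ cover $K$, then $\deg(f,\Omega,y)=\sum_i\deg(f,\Omega_i,y)$.
\item\label{D3} The degree is locally constant on the open subset $\{(f,y):y\notin f(\partial\Omega)\}$ of $(C(N),\Tco)\times N$.
\end{enumerate}
We put
\[
f[\Omega]:=\{y\in N\setminus f(\partial\Omega):\deg(f,\Omega,y)=1\}.
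\]
By~\ref{D1} and~\ref{D3}, this is an open subset of $f(\Omega)$, hence relatively compact, and its boundary is contained in $f(\partial\Omega)$. Leray's product formula takes the following form.

\begin{lemma}\label{lem:product}
If $y\notin fg(\partial\Omega)$, then $y\notin f(\partial(g[\Omega]))$ and $\deg(fg,\Omega,y)=\deg(f,g[\Omega],y)$.
\end{lemma}
\begin{proof}
Put $\Theta:=g[\Omega]$, $F:=f^{-1}\{y\}$ and $K:=\Omega\cap g^{-1}(F)$. The set $F$ misses $g(\partial\Omega)\supseteq\partial\Theta$. The map $g\colon(\Omega,\Omega\setminus K)\to(N,N\setminus F)$ sends $1_K$ to the function $z\mapsto\deg(g,\Omega,z)$ on $F$, which is the indicator function of $F\cap\Theta$. The same class is the image of $1_{F\cap\Theta}$ under the inclusion $(\Theta,\Theta\setminus F)\to(N,N\setminus F)$. Now apply $f_*\colon H_k(N,N\setminus F)\to H_k(N,N\setminus\{y\})$.
\end{proof}

\section{Finer topologies -- strategy and definitions}\label{sec:strategy}

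\subsection{Cancelling limits of units}

In \PPXb, a factor on the left can be removed because it has a left inverse. The following lemma makes do with a factor that lies in the closure of a small subgroup.

\begin{lemma}[Cancellation Lemma]\label{lem:cancel}
Let $S$ be a regular topological monoid acting continuously on a topological space $Z$, and let $O$ be a neighbourhood of $z\in Z$. There are neighbourhoods $O'$ of $z$ and $V$ of $1_S$ with the following property: if $\Gamma\subseteq V$ is a group of units of $S$ and $r\in\cl{\Gamma}$, then for all $z_1,z_2\in Z$,
\[
z_1\in O'\ \text{ and }\ rz_1=rz_2\quad\Longrightarrow\quad z_2\in O.
\]
\end{lemma}
\begin{proof}
Choose open sets $V_1,V_2\ni1_S$ and $O_1,O'\ni z$ with $V_1O_1\subseteq O$ and $V_2O'\subseteq O_1$. By regularity, there is a closed neighbourhood $V\subseteq V_1\cap V_2$ of $1_S$. For $\Gamma,r,z_1,z_2$ as in the statement we have $r\in V$, and so $rz_2=rz_1\in O_1$. The open set $\{s\in S:sz_2\in O_1\}$ therefore contains $r$, and hence contains some $h\in\Gamma$. We conclude that $z_2=h^{-1}(hz_2)\in V_1O_1\subseteq O$.
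\end{proof}

Let $\MM$ be the monoid of continuous, weakly increasing surjections $[0,1]\to[0,1]$, and let $\GG$ be its group of units. Both are Polish in the uniform topology. For the rest of this subsection, $X$ is compact, locally triangulable and infinite.

\begin{definition}
A \emph{cone} in $X$ is either an open singleton, or an open set $U$ equipped with a nonempty compact metrisable space $L$ and a continuous surjection $\kappa\colon L\times[0,1]\to\cl{U}$ such that
\begin{enumerate}[label=(\roman*)]
\item $\kappa(L\times[0,1))=U$;
\item $\kappa(l,t)=\kappa(l',t')$ if and only if $(l,t)=(l',t')$ or $t=t'=0$.
\end{enumerate}
A \emph{system of cones} is a finite family $\UU$ of pairwise disjoint cones. Its \emph{mesh} is the largest diameter of a member.

For $m\in\MM$, define $m_\UU\in C(X)$ by $\kappa(l,t)\mapsto\kappa(l,m(t))$ on each cone of $\UU$ that is not a singleton, and as the identity elsewhere. We put $\MM_\UU:=\{m_\UU:m\in\MM\}$ and $\GG_\UU:=\{m_\UU:m\in\GG\}$.
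\end{definition}

The map $m_\UU$ is well defined and continuous because $m$ fixes $0$ and $1$. The assignment $m\mapsto m_\UU$ is a $\Tco$-continuous homomorphism, and $m_\UU$ moves no point by more than the mesh of $\UU$. The compact case rests on two results.

\begin{proposition}\label{prop:density}
Let $\TT$ be a Polish semigroup topology on $C(X)$, and let $\UU$ be a system of cones. Then $\GG_\UU$ is $\TT$-dense in $\MM_\UU$.
\end{proposition}

\begin{proposition}\label{prop:chain}
There is $\ell\in\N$, depending only on $X$, such that for every $\delta>0$ there is $\varepsilon>0$ with the following property. If $Y$ is compact metrisable and $f,g\in C(Y,X)$ satisfy $d(f,g)<\varepsilon$, then there are systems of cones $\UU_1,\dots,\UU_\ell$ of mesh less than $\delta$, maps $r_j\in\MM_{\UU_j}$, and maps $f=f_0,f_1,\dots,f_\ell=g$ in $C(Y,X)$ such that
\[
r_jf_{j-1}=r_jf_j\qquad(1\leq j\leq\ell).
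\]
\end{proposition}

Together they yield an upper bound for topologies on every space of maps into $X$.

\begin{proposition}\label{prop:finest}
Let $\TT$ be a Polish semigroup topology on $C(X)$, and let $Y$ be compact metrisable. Let $\OO$ be any topology on $C(Y,X)$ for which the action of $(C(X),\TT)$ by composition is continuous. Then $\OO\subseteq\Tco$.
\end{proposition}
\begin{proof}[Proof (given Propositions~\ref{prop:density} and~\ref{prop:chain})]
Let $f\in O\in\OO$, and take $\ell$ from Proposition~\ref{prop:chain}. Put $O_\ell:=O$. For $j=\ell,\dots,1$, apply the Cancellation Lemma~\ref{lem:cancel} to the neighbourhood $O_j$ of $f$. This gives an $\OO$-neighbourhood $O_{j-1}$ of $f$ and a $\TT$-neighbourhood $V_j$ of $\id$. By Theorem~\ref{thm:coarsest}(i) for the group $\Homeo(X)$, there is $\delta>0$ such that every homeomorphism $h$ with $d(h,\id)<\delta$ lies in $V_1\cap\dots\cap V_\ell$. Take the corresponding $\varepsilon$ from Proposition~\ref{prop:chain}.

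Let $d(f,g)<\varepsilon$, and let $\UU_j,r_j,f_j$ be as in that proposition. Then $\GG_{\UU_j}\subseteq V_j$, and $r_j$ lies in the $\TT$-closure of $\GG_{\UU_j}$ by Proposition~\ref{prop:density}. Hence $f_{j-1}\in O_{j-1}$ implies $f_j\in O_j$. As $f_0=f\in O_0$, we obtain $g\in O$. So $O$ contains the $\varepsilon$-ball around $f$.
\end{proof}

\begin{proof}[Proof (of Theorem~\ref{thm:B} and Corollary~\ref{cor:C})]
Both statements are trivial for finite $X$, so let $X$ be infinite. Theorem~\ref{thm:B} follows from Theorem~\ref{thm:coarsest}(ii) and Proposition~\ref{prop:finest} with $Y=X$.

Consider a Polish clone topology, and let $\OO_k$ be its part on $C(X^k,X)$. Then $\OO_1=\Tco$ by Theorem~\ref{thm:B}, and $\OO_k\subseteq\Tco$ by Proposition~\ref{prop:finest} with $Y=X^k$. Conversely, let $f_n\to f$ in $\OO_k$, and let $x_n^i\to x^i$ for $1\leq i\leq k$. Then $f_n(c_{x_n^1},\dots,c_{x_n^k})\to f(c_{x^1},\dots,c_{x^k})$ in $\OO_1$, that is, $f_n(x_n^1,\dots,x_n^k)\to f(x^1,\dots,x^k)$. Hence $f_n\to f$ in $\Tco$.
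\end{proof}

\subsection{The degree topology}

Let $N$ be a manifold without boundary of positive dimension.

\begin{definition}
A \emph{test} is a triple $\pi=(G,A,V)$ of relatively compact open subsets of $N$ such that $V$ is connected and $\emptyset\neq A\Subset V$. A map $f\in C(N)$ \emph{passes} $\pi$ if there is an open set $\Omega\Subset N$, called a \emph{witness}, such that
\[
\cl{V}\subseteq f[\Omega]\qquad\text{and}\qquad\cl{\Omega}\cap f^{-1}(\cl{A})\subseteq G.
\]
For a second test $\pi'=(G',A',V')$, we write $\pi'\prec\pi$ if $G\Subset G'$, $A'\Subset A$ and $V'\Subset V$.
\end{definition}

The first condition says that a bounded part of the domain covers $\cl V$ an odd number of times. The second one anchors this part in $G$, although the witness itself may be arbitrarily large. The relation $\prec$ is transitive, and a map that passes $\pi$ passes every $\pi'\prec\pi$.

\begin{proposition}\label{prop:polish}
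There is a Polish topology $\Tdeg$ on $C(N)$ in which $f_n\to f$ if and only if $f_n\to f$ in $\Tco$ and
\begin{equation}\tag{$*$}\label{eq:star}
\text{whenever $\pi'\prec\pi$ and infinitely many $f_n$ pass $\pi$, the map $f$ passes $\pi'$.}
\end{equation}
\end{proposition}

We call $\Tdeg$ the \emph{degree topology}. It contains $\Tco$.

\begin{proposition}\label{prop:semigroup}
The degree topology is a semigroup topology on $C(N)$.
\end{proposition}

To deal with boundaries, let $M^+$ be obtained from a manifold $M$ by attaching the collar $\partial M\times[0,1)$ along $\partial M\times\{0\}$. This is a manifold without boundary. Let $\rho\colon M^+\to M$ be the retraction along the collar. For $f\in C(M)$ we regard $f\rho$ as an element of $C(M^+)$. If $\partial M=\emptyset$, then $M^+=M$ and $\rho=\id$.

\begin{proposition}\label{prop:strict}
Let $M$ be a connected non-compact manifold. There are $h_n,h\in C(M)$ such that $h_n\to h$ in $\Tco$, but $h_n\rho$ does not converge to $h\rho$ in the degree topology of $C(M^+)$.
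\end{proposition}

\begin{proof}[Proof (of Theorem~\ref{thm:A} given Propositions~\ref{prop:polish},~\ref{prop:semigroup} and~\ref{prop:strict})]
We may assume that $M$ is not a point. The first assertion is Theorem~\ref{thm:coarsest}(ii), and the compact case is contained in Theorem~\ref{thm:B}.

Let $M$ be non-compact. The map $f\mapsto f\rho$ is an injective semigroup homomorphism $C(M)\to C(M^+)$. Its image $\{F:F=\rho F\rho\}$ is closed in $\Tco$, hence in $\Tdeg$. By Propositions~\ref{prop:polish} and~\ref{prop:semigroup}, pulling back $\Tdeg$ gives a Polish semigroup topology on $C(M)$. By Proposition~\ref{prop:strict}, it differs from $\Tco$.
\end{proof}

\section{Collapsing cones in compact spaces}\label{sec:compact}

Throughout this section, $X$ is compact, locally triangulable and infinite.

\subsection{Proving Proposition~\ref{prop:density}}

A map in $\MM$ that is constant on an interval can be factored so that each factor collapses only a part of that interval. Inserting a small homeomorphism between the factors separates the two parts. Baire's theorem lets us do this for all rational intervals at once.

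\begin{lemma}[Density Lemma]\label{lem:density}
Let $\TT$ be a Polish semigroup topology on $\MM$ that contains the uniform topology. Suppose that every sequence in $\GG$ converging uniformly to $\id$ also converges to $\id$ in $\TT$. Then $\GG$ is $\TT$-dense in $\MM$.
\end{lemma}
\begin{proof}
For rationals $0\leq p<q\leq1$, put $D_{p,q}:=\{m\in\MM:m(p)<m(q)\}$. These sets are $\TT$-open, and their intersection is $\GG$. By Baire's theorem, it suffices to show that each of them is $\TT$-dense.

Let $m\notin D_{p,q}$, put $v:=m(p)=m(q)$, and write $m^{-1}\{v\}=[a,b]$. Since $m$ is not constant, $a>0$ or $b<1$. The two cases are exchanged by reflecting the interval, so assume $a>0$. Pick $c\in(p,q)$, and pick $m_1\in\MM$ that is constant on $[a,c]$ and has no other fibre with more than one point. Then $m$ is constant on the fibres of the quotient map $m_1$. Hence $m=m_2m_1$ for some $m_2\in\MM$.

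Put $z:=m_1(c)$. We have $0<z<1$ and $m_1(p)=z<m_1(q)$. Further, $m_2(t)<v$ for $t<z$, and $m_2(t)\geq v$ for $t\geq z$. The homeomorphisms $h_n(t):=t^{1+1/n}$ converge uniformly to $\id$, so
\[
m_2h_nm_1\to m\quad\text{in }\TT.
\]
For large $n$ we have $h_nm_1(p)<z<h_nm_1(q)$, and therefore $m_2h_nm_1\in D_{p,q}$.
\end{proof}

\begin{proof}[Proof (of Proposition~\ref{prop:density})]
If $\UU$ contains only singletons, then $\MM_\UU=\{\id\}$. Otherwise, fix a cone of $\UU$ that is not a singleton and a radial arc $t\mapsto\kappa(l,t)$ in its closure. On this arc, $m_\UU$ acts as $m$. Thus, if $(m_n)_\UU$ converges uniformly, then $m_n$ converges uniformly to some $m\in\MM$, and the limit of $(m_n)_\UU$ is $m_\UU$. So $m\mapsto m_\UU$ is a topological isomorphism of $\MM$ onto a closed submonoid of $(C(X),\Tco)$.

By Theorem~\ref{thm:coarsest}(ii), $\MM_\UU$ is $\TT$-closed. Hence $\TT$ induces a Polish semigroup topology on $\MM$ that contains the uniform one. The other hypothesis of the Density Lemma~\ref{lem:density} holds by Theorem~\ref{thm:coarsest}(i) for the group $\GG$.
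\end{proof}

\subsection{Proving Proposition~\ref{prop:chain}}

We use two standard devices from dimension theory and from fragmentation arguments: colouring barycentres by dimension, and cutting a homotopy into pieces with a partition of unity.

\begin{lemma}\label{lem:cover}
There is $\ell\in\N$ such that for every $\delta>0$, the space $X$ is covered by the members of $\ell$ systems of cones of mesh less than $\delta$.
\end{lemma}
\begin{proof}
Choose compact polyhedra $P_1,\dots,P_s\subseteq X$ and compact sets $K_i\subseteq\operatorname{int}_XP_i$ that cover $X$. Put $\ell:=\sum_i(\dim P_i+1)$.

Given $\delta$, take a triangulation of $P_i$ and consider the open stars of the vertices of its barycentric subdivision. If the triangulation is fine enough, these stars have diameter less than $\delta$, and those meeting $K_i$ lie in $\operatorname{int}_XP_i$. The latter are then open in $X$, and each is a cone, with $L$ the link of its vertex unless it is a singleton.

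The barycentres of two distinct simplices of equal dimension are not adjacent in the subdivision, so their open stars are disjoint. Sorting the stars that meet $K_i$ by this dimension, we get $\dim P_i+1$ systems of cones whose members cover $K_i$.
\end{proof}

\begin{proof}[Proof (of Proposition~\ref{prop:chain})]
Take $\ell$ and, for the given $\delta$, systems $\UU_1,\dots,\UU_\ell$ from Lemma~\ref{lem:cover}. Choose a partition of unity $\varphi_1,\dots,\varphi_\ell$ on $X$ with $\supp\varphi_j\subseteq\bigcup\UU_j$. Choose $\eta>0$ such that, for each $j$, the closed $\eta$-neighbourhood $C_j$ of $\supp\varphi_j$ is contained in $\bigcup\UU_j$.

For $U\in\UU_j$, the set $C_j\cap U$ is clopen in $C_j$, hence compact. So there is $t_0<1$ such that $C_j\cap U\subseteq\kappa(L\times[0,t_0])$ for all $j$ and all $U\in\UU_j$ that are not singletons. Pick $m\in\MM$ vanishing on $[0,t_0]$, and put $r_j:=m_{\UU_j}$. Then $r_j$ is constant on each set $C_j\cap U$, and therefore on every connected subset of $C_j$.

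Take $\varepsilon$ from Lemma~\ref{lem:anr}. Given $f,g\in C(Y,X)$ with $d(f,g)<\varepsilon$, let $H$ be a homotopy from $f$ to $g$ with tracks of diameter less than $\eta$. Define
\[
f_j(y):=H\Big(y,\sum_{i\leq j}\varphi_i(f(y))\Big)\qquad(0\leq j\leq\ell).
\]
Then $f_0=f$ and $f_\ell=g$. If $f_{j-1}(y)\neq f_j(y)$, then $f(y)\in\supp\varphi_j$. In that case the track of $y$ is a connected subset of $C_j$ containing both points, so $r_jf_{j-1}(y)=r_jf_j(y)$.
\end{proof}

\section{The degree topology on non-compact manifolds}\label{sec:noncompact}

We retain the notation of Subsection~\ref{subsec:degree}. We repeatedly use that a compact subset of a connected open set $V\subseteq N$ is contained in a connected open set $V'\Subset V$.

\subsection{Proving Proposition~\ref{prop:polish}}

\begin{lemma}\label{lem:tests}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item The set of maps that pass a given test is $\Tco$-open.
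\item There is a countable set $\PP$ of tests such that, for any tests $\pi'\prec\pi$, some $\sigma\in\PP$ satisfies $\pi'\prec\sigma\prec\pi$.
\end{enumerate}
\end{lemma}
\begin{proof}
\textbf{(i).} Fix a witness $\Omega$. The condition $\cl V\subseteq f[\Omega]$ is open in $f$ by~\ref{D3} and the compactness of $\cl V$. The other condition says that $f$ maps the compact set $\cl\Omega\setminus G$ into the open set $N\setminus\cl A$.

\textbf{(ii).} Fix a countable basis of connected, relatively compact open sets. Let $\PP$ consist of the tests whose three entries are finite unions of basic sets. Given $(G',A',V')\prec(G,A,V)$, choose such unions with $G\Subset G''\Subset G'$ and $A'\Subset A''\Subset A$. Cover $\cl{V'}\cup\cl{A''}$ by finitely many basic sets with closures in $V$, and join them by finite chains of such sets. Their union $V''$ is connected, and $\sigma:=(G'',A'',V'')$ is as required.
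\end{proof}

\begin{proof}[Proof (of Proposition~\ref{prop:polish})]
Let $\sigma'\prec\sigma$ be tests in $\PP$. By repeated use of Lemma~\ref{lem:tests}(ii), choose tests $\sigma_t$ for all dyadic $t\in[0,1]$ such that $\sigma_0=\sigma'$, $\sigma_1=\sigma$, and $\sigma_s\prec\sigma_t$ whenever $s<t$. Put
\[
\Phi_{\sigma',\sigma}(f):=\sup\big(\{0\}\cup\{t:f\text{ passes }\sigma_t\}\big).
\]
By Lemma~\ref{lem:tests}(i), this function is lower semicontinuous for $\Tco$. Enumerate all these functions as $(\Phi_i)_{i\in\N}$, and let $\Tdeg$ be the coarsest topology containing $\Tco$ that makes them continuous.

The map $f\mapsto(f,(\Phi_i(f))_i)$ identifies $(C(N),\Tdeg)$ with a subspace of $(C(N),\Tco)\times[0,1]^\N$. This subspace is defined by the closed conditions $t_i\geq\Phi_i(f)$ together with the open conditions $t_i<\Phi_i(f)+1/j$ for $j\geq1$. It is therefore a $G_\delta$ set, and $\Tdeg$ is Polish.

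Suppose that $f_n\to f$ in $\Tdeg$, that $\pi'\prec\pi$, and that infinitely many $f_n$ pass $\pi$. Choose $\sigma',\sigma\in\PP$ with $\pi'\prec\sigma'\prec\sigma\prec\pi$. Then $\Phi_{\sigma',\sigma}(f_n)=1$ infinitely often, so $\Phi_{\sigma',\sigma}(f)=1$. Thus $f$ passes some $\sigma_t$, and hence $\pi'$.

Conversely, suppose that $f_n\to f$ in $\Tco$ and that~\eqref{eq:star} holds. Let $\Phi=\Phi_{\sigma',\sigma}$. Lower semicontinuity gives $\Phi(f)\leq\liminf\Phi(f_n)$. Assume there are dyadic $s,t$ with $\Phi(f)<s<t<\limsup\Phi(f_n)$. Then infinitely many $f_n$ pass $\sigma_t$, so $f$ passes $\sigma_s$, contradicting $\Phi(f)<s$. Hence $\Phi(f_n)\to\Phi(f)$.
\end{proof}

\subsection{Proving Proposition~\ref{prop:semigroup}}

Witnesses for $f_ng_n$ push forward under $g_n$ to witnesses for $f_n$. From these we obtain a single connected region $W$ that $f$ maps with odd degree. We then show that the $g_n$, and hence $g$, cover $W$ with odd degree.

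\begin{proof}[Proof (of Proposition~\ref{prop:semigroup})]
Let $f_n\to f$ and $g_n\to g$ in $\Tdeg$. Then $f_ng_n\to fg$ in $\Tco$, and it remains to check~\eqref{eq:star}. Let $(G',A',V')\prec(G,A,V)$. After passing to a subsequence, suppose that each $f_ng_n$ passes $(G,A,V)$, with witness $\Omega_n$. We have to show that $fg$ passes $(G',A',V')$.

\smallskip
\textit{Step 1: a test passed by $f$.} Put $\Theta_n:=g_n[\Omega_n]$. By Lemma~\ref{lem:product},
\begin{equation}\label{eq:theta}
\cl V\subseteq f_n[\Theta_n];\quad\text{in particular,}\quad f_n(\partial\Theta_n)\cap\cl V=\emptyset.
\end{equation}
The compact set $K_n:=\cl{\Theta_n}\cap f_n^{-1}(\cl A)$ is thus nonempty and contained in $\Theta_n\subseteq g_n(\Omega_n)$. If $x\in\Omega_n$ and $g_n(x)\in K_n$, then $f_ng_n(x)\in\cl A$, so $x\in G$. Hence $K_n\subseteq g_n(\cl G)$.

Since $g_n\to g$ uniformly on $\cl G$, all $K_n$ lie in one compact set. Passing to a further subsequence, we may assume that $K_n$ converges in the Hausdorff metric to a nonempty compact set $K$. Then $f(K)\subseteq\cl A\subseteq V$.

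Cover $K$ by finitely many connected open sets $H_1,\dots,H_s\Subset f^{-1}(V)$, each of which meets $K$. Put $H':=\bigcup_iH_i$. Choose an open set $H$ and a connected open set $V_1$ with
\[
K\subseteq H\Subset H'\qquad\text{and}\qquad\cl{V'}\cup\cl A\subseteq V_1\Subset V.
\]
For large $n$ we have $K_n\subseteq H$, so $\Theta_n$ witnesses that $f_n$ passes $(H,A,V)$. By~\eqref{eq:star}, $f$ passes $(H',A',V_1)$. Let $\Theta$ be a witness.

\smallskip
\textit{Step 2: the region $W$.} Pick $y\in A'$. The compact set $\Theta\cap f^{-1}\{y\}$ meets only finitely many components of the open set $\Theta\cap f^{-1}(V_1)$. By~\ref{D2}, one of these components, say $W$, has $\deg(f,W,y)=1$.

A point of $\partial W$ lies in $\cl\Theta\cap f^{-1}(\cl{V_1})\subseteq\Theta$, but not in $\Theta\cap f^{-1}(V_1)$. So $f(\partial W)\cap V_1=\emptyset$. As $V_1$ is connected, \ref{D3} gives
\begin{equation}\label{eq:W}
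V_1\subseteq f[W].
\end{equation}

The set $W$ contains a point of $\Theta\cap f^{-1}\{y\}\subseteq H'$, so it meets some $H_i$. Then $\cl W\cup\cl{H_i}$ is a compact connected subset of $f^{-1}(V)$. Choose a connected open set $W^+\Subset f^{-1}(V)$ containing it.

For large $n$ we have $f_n(\cl{W^+})\subseteq V$, so $\cl{W^+}$ misses $\partial\Theta_n$ by~\eqref{eq:theta}. On the other hand, the open set $H_i$ meets $K$, so it meets $K_n\subseteq\Theta_n$ for large $n$. By connectedness,
\begin{equation}\label{eq:Wplus}
\cl{W^+}\subseteq\Theta_n=g_n[\Omega_n]\qquad\text{for all large }n.
\end{equation}

\smallskip
\textit{Step 3: a test passed by $g$.} The set $E:=\cl W\cap f^{-1}(\cl{A'})$ is compact and nonempty. It lies in $W\cap f^{-1}(A)$, because $\cl{A'}\subseteq A\subseteq V_1$ and $f(\partial W)$ misses $V_1$. Choose open sets with
\[
E\subseteq B'\Subset B\Subset W\cap f^{-1}(A).
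\]
For large $n$ we have $f_n(\cl B)\subseteq A$, and therefore
\[
\cl{\Omega_n}\cap g_n^{-1}(\cl B)\subseteq\cl{\Omega_n}\cap(f_ng_n)^{-1}(\cl A)\subseteq G.
\]
Together with~\eqref{eq:Wplus}, this shows that $g_n$ passes $(G,B,W^+)$. By~\eqref{eq:star}, $g$ passes $(G',B',W)$. So there is an open set $\Omega\Subset N$ with
\begin{equation}\label{eq:omega}
\cl W\subseteq g[\Omega]\qquad\text{and}\qquad\cl\Omega\cap g^{-1}(\cl{B'})\subseteq G'.
\end{equation}

\smallskip
\textit{Step 4: a witness for $fg$.} Put $\Omega':=\Omega\cap g^{-1}(W)$. If $x\in\partial\Omega'$, then $g(x)\in\cl W$, so $x\in\Omega$ by~\eqref{eq:omega}. As $x\notin\Omega'$, it follows that $g(x)\notin W$. Thus $g(\partial\Omega')\subseteq\partial W$.

By~\ref{D2}, we have $\deg(g,\Omega',z)=\deg(g,\Omega,z)=1$ for all $z\in W$. Since also $g[\Omega']\subseteq g(\Omega')\subseteq W$, we obtain $g[\Omega']=W$. The set $fg(\partial\Omega')\subseteq f(\partial W)$ misses $V_1$, so Lemma~\ref{lem:product} and~\eqref{eq:W} yield
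\[
\cl{V'}\subseteq V_1\subseteq(fg)[\Omega'].
\]
Finally, if $x\in\cl{\Omega'}$ and $fg(x)\in\cl{A'}$, then $g(x)\in E\subseteq B'$, and so $x\in G'$ by~\eqref{eq:omega}. Hence $\Omega'$ witnesses that $fg$ passes $(G',A',V')$.
\end{proof}

\subsection{Proving Proposition~\ref{prop:strict}}

We send the preimage of one point off to an end of $M$.

\begin{proof}[Proof (of Proposition~\ref{prop:strict})]
Write $M^\circ:=M\setminus\partial M$, which is open in $M^+$. Exhaust $M$ by compact sets $C_0,C_1,\dots$, where $C_0$ has nonempty interior and each $C_n$ lies in the interior of $C_{n+1}$. Being connected and non-compact, $M$ has an end, that is, a decreasing sequence of components $E_n$ of $M\setminus C_n$. Each $E_n\cap M^\circ$ is a connected manifold without boundary. Pick $p_n\in E_n\cap M^\circ$.

Compactly supported homeomorphisms act transitively on a connected manifold without boundary. So for $n\geq1$ there is $k_n\in\Homeo(M)$, equal to the identity outside a compact subset of $E_{n-1}\cap M^\circ$, with $k_n(p_n)=p_{n-1}$. Put $h_n:=k_1k_2\cdots k_n$. Then $h_n$ is the identity on $C_0$, it satisfies $h_n(p_n)=p_0$, and it agrees with $h_{n+1}$ on $C_n$.

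Hence $h_n$ converges in $\Tco$ to the map $h$ that agrees with $h_n$ on $C_n$ for each $n$. The point $p_0$ is not in the image of $h$. Indeed, if $x\in C_n$ and $h(x)=p_0$, then $h_n(x)=p_0$, so $x=p_n\notin C_n$, a contradiction.

Choose nonempty open sets $A'\Subset A\Subset G\Subset G'\subseteq C_0\cap M^\circ$. Choose connected open sets $V'\Subset V\Subset V^+\Subset M^\circ$ with $\cl A\cup\{p_0\}\subseteq V'$. Then $(G',A',V')\prec(G,A,V)$ are tests in $M^+$.

The set $\Omega_n:=h_n^{-1}(V^+)$ has compact closure in $M^\circ$, where $h_n\rho$ coincides with the homeomorphism $h_n$. Therefore $(h_n\rho)[\Omega_n]=V^+\supseteq\cl V$ by~\ref{D1}, and $\cl{\Omega_n}\cap(h_n\rho)^{-1}(\cl A)=\cl A\subseteq G$. So every $h_n\rho$ passes $(G,A,V)$. But $h\rho$ does not pass $(G',A',V')$, because its image misses $p_0\in V'$. Thus~\eqref{eq:star} fails.
\end{proof}

\begin{thebibliography}{EJM+23a}

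\bibitem[BE26]{BE26}
Serhii Bardyla and Luna Elliott.
\newblock Polish topologies on endomorphism monoids of linear orders.
\newblock Preprint arXiv:2605.26906, 2026.

\bibitem[CC96]{CC96}
Janusz~J. Charatonik and W{\l}odzimierz~J. Charatonik.
\newblock Strongly chaotic dendrites.
\newblock {\em Colloquium Mathematicum}, 70(2):181--190, 1996.

\bibitem[Dol80]{Dol80}
Albrecht Dold.
\newblock {\em Lectures on algebraic topology}.
\newblock Springer, second edition, 1980.

\bibitem[EJM+23a]{EJMMMP}
L.~Elliott, J.~Jonu\v{s}as, Z.~Mesyan, J.~D. Mitchell, M.~Morayne, and Y.~P\'eresse.
\newblock Automatic continuity, unique Polish topologies, and Zariski topologies on monoids and clones.
\newblock {\em Transactions of the American Mathematical Society}, 376, 2023. arXiv:1912.07029.

\bibitem[EJM+23b]{EJMPP}
L.~Elliott, J.~Jonu\v{s}as, J.~D. Mitchell, Y.~P\'eresse, and M.~Pinsker.
\newblock Polish topologies on endomorphism monoids of relational structures.
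\newblock {\em Advances in Mathematics}, 431:109214, 2023.

\bibitem[Hu65]{Hu65}
Sze-Tsen Hu.
\newblock {\em Theory of retracts}.
\newblock Wayne State University Press, 1965.

\bibitem[Kal86]{Kal86}
Robert~R. Kallman.
\newblock Uniqueness results for homeomorphism groups.
\newblock {\em Transactions of the American Mathematical Society}, 295(1):389--396, 1986.

\bibitem[Kec95]{Kec95}
Alexander~S. Kechris.
\newblock {\em Classical descriptive set theory}.
\newblock Springer, 1995.

\bibitem[Man16]{Man16}
Kathryn Mann.
\newblock Automatic continuity for homeomorphism groups and applications.
\newblock {\em Geometry \& Topology}, 20(5):3033--3056, 2016.

\bibitem[MMP18]{MMP18}
Z.~Mesyan, J.~D. Mitchell, and Y.~P\'eresse.
\newblock Topological transformation monoids.
\newblock Preprint arXiv:1809.04590, 2018.

\bibitem[MP25]{MP25}
Paolo Marimon and Michael Pinsker.
\newblock A guide to topological reconstruction on endomorphism monoids and polymorphism clones.
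\newblock Preprint arXiv:2512.01086, 2025.

\bibitem[PS23]{PS23}
Michael Pinsker and Clemens Schindler.
\newblock The semigroup of increasing functions on the rational numbers has a unique Polish topology.
\newblock Preprint arXiv:2305.04921, 2023.

\bibitem[Ros08]{Ros08}
Christian Rosendal.
\newblock Automatic continuity in homeomorphism groups of compact 2-manifolds.
\newblock {\em Israel Journal of Mathematics}, 166:349--367, 2008.

\bibitem[RS07]{RS07}
Christian Rosendal and S{\l}awomir Solecki.
\newblock Automatic continuity of homomorphisms and fixed points on metric compacta.
\newblock {\em Israel Journal of Mathematics}, 162:349--371, 2007.

\bibitem[Sub86]{Sub86}
S.~Subbiah.
\newblock The compact-open topology for semigroups of continuous selfmaps.
\newblock {\em Semigroup Forum}, 35:29--33, 1986.

\end{thebibliography}
\end{document}
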